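\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\let\phi\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Commutants and Jordan models]{Commutants, unitary equivalence and similarity to Jordan models for operators of class $C_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A45, 47L55, 30H80}

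\begin{abstract}
We show that an isomorphism between the commutants of two operators of class $C_0$ is unitarily implemented as soon as it preserves the norms of columns of length two. This removes the trace class, irreducibility and quasisimilarity assumptions from a theorem of Clou\^atre. When one of the operators is a Jordan operator and is mapped to the other, an isometric isomorphism is implemented by a unitary, and a bounded one by a similarity. In finite multiplicity we also characterize similarity to the Jordan model by a pointwise condition. The similarity results rest on a corona theorem for operator-valued functions whose norm is bounded below.
\end{abstract}
\maketitle

\section{Introduction}

Let us first fix the terminology, for which our references are \cite{B} and \cite{NF}. All Hilbert spaces are separable. A completely non-unitary contraction $T$ on a space $\hil\neq 0$ is of class $C_0$ if $u(T)=0$ for some non-zero $u\in H^\infty$. The functions annihilating $T$ are then the multiples of an inner function $\theta$, the minimal function of $T$. We write $\{T\}'$ for the commutant and $H^\infty(T)=\{u(T):u\in H^\infty\}$, and we call $T$ multiplicity-free if it has a cyclic vector.

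The basic example is the Jordan block $S(\theta)$, the compression of the shift to $H(\theta)=H^2\ominus\theta H^2$. By Sarason's theorem \cite{S}, the functional calculus identifies $H^\infty/\theta H^\infty$ isometrically with $\{S(\theta)\}'$. A Jordan operator is a finite or infinite sum $J=\bigoplus_{j\geq0}S(\theta_j)$, where the $\theta_j$ are non-constant and $\theta_{j+1}$ divides $\theta_j$. Each $T$ of class $C_0$ is quasisimilar to exactly one Jordan operator, its Jordan model.

We ask when the commutant determines $T$ up to unitary equivalence or similarity. Using Arveson's boundary representations \cite{A1,A2}, Clou\^atre proved the following \cite[Theorem 1.3]{C3}.

\begin{theorem}\label{t-old}
Let $T_1,T_2$ be quasisimilar operators of class $C_0$ with irreducible commutants, and suppose that $I-T_1^*T_1$ has finite trace. If a completely isometric isomorphism of $\{T_1\}'$ onto $\{T_2\}'$ sends $T_1$ to $T_2$, then $T_1$ and $T_2$ are unitarily equivalent.
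\end{theorem}

These hypotheses force the spaces to be separable. In Section 2 we discard every assumption on the operators other than membership in $C_0$, and we use only a part of the second matrix level.

\begin{theorem}\label{t-col}
Let $T_1\in B(\hil_1)$ and $T_2\in B(\hil_2)$ be of class $C_0$. Let $\phi:\{T_1\}'\to\{T_2\}'$ be an algebra isomorphism such that
\[
\|\phi(A)^*\phi(A)+\phi(B)^*\phi(B)\|=\|A^*A+B^*B\|,\qquad A,B\in\{T_1\}'.
\]
Then there is a unitary $U$ with $\phi(A)=UAU^*$ for all $A$. In particular, $T_1$ and $T_2$ are unitarily equivalent if $\phi(T_1)=T_2$.
\end{theorem}

The length two is optimal: an isometric and completely bounded isomorphism need not even yield similarity (Proposition \ref{p-example}). For Jordan operators much more is true. The analytic tool, proved in Section 3, is the next statement. Given a Hilbert space $\E$, a \emph{column} is a bounded holomorphic function $\D\to\E$, and a \emph{row} is a bounded holomorphic function $\D\to B(\E,\C)$. Both carry the supremum norm.

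\begin{theorem}\label{t-corona}
Let $F:\D\to B(\E)$ be holomorphic, with $0<\delta\leq\|F(z)\|\leq1$ for all $z$. Then $yFx=1$ for some column $x$ and some row $y$ whose norms are bounded in terms of $\delta$ alone.
\end{theorem}

For diagonal $F$ this is Uchiyama's corona theorem with data in $\ell^\infty$ (see \cite{U,R}). For general $F$ his theorem gives an infinite sum $\sum_j y_jFx_j=1$, whereas we need a single term.

Section 4 contains the applications. Throughout, $C$ and $c$ are positive absolute constants which may change from line to line.

\begin{theorem}\label{t-jordan}
Let $T$ be of class $C_0$, let $J$ be a Jordan operator, and let $\phi:\{J\}'\to\{T\}'$ be a bounded algebra isomorphism with $\phi(J)=T$. Then there is an invertible $W$ with $\phi(A)=WAW^{-1}$ for all $A$ and
\[
\|W\|\|W^{-1}\|\leq(2K)^C,\qquad K=\max\{\|\phi\|,\|\phi^{-1}\|\}.
\]
If $\phi$ is isometric, then $W$ can be taken unitary.
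\end{theorem}

It was asked in \cite{C2} whether multiplicity-free operators of class $C_0$ with boundedly isomorphic algebras $H^\infty(T_1)$ and $H^\infty(T_2)$ must be similar. The estimates in \cite{C2,C3} concern Blaschke products with $N$ zeros. They depend on $N$, and for $N>2$ they require certain norms to be close to $1$. Infinite products were treated in \cite{C1,C2} under Carleson-type conditions. For the natural isomorphism $u(T_1)\mapsto u(T_2)$, we find that the answer is negative in general, and positive whenever one of the operators is a Jordan block (Theorem \ref{t-block}).

Our last result replaces the isomorphism by a pointwise test. Put
\[
b_\lambda(z)=\frac{z-\lambda}{1-\ol\lambda z},\qquad s_j(A)=\inf\{\|A|V\|:\dim V=j+1\}.
\]
For a matrix, $s_0\leq s_1\leq\cdots$ are the singular values.

\begin{theorem}\label{t-test}
Let $T$ be of class $C_0$ with Jordan model $J=\bigoplus_{j=0}^{n-1}S(\theta_j)$, where $n<\infty$. Then $T$ is similar to $J$ if and only if there is a constant $\Gamma$ such that
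\[
s_j(b_\lambda(T))\leq\Gamma|\theta_j(\lambda)|,\qquad\lambda\in\D,\quad0\leq j<n.
\]
\end{theorem}

This may be compared with the resolvent tests for similarity to a normal operator due to Benamara--Nikolski \cite{BN} and Kupin \cite{Ku}.

\section{Unitary equivalence and columns of length two}

The aim of this section is to recover the space on which $\{T\}'$ acts from a vector at which a generic compact element attains its norm.

Let $T$ be of class $C_0$ with minimal function $\theta$. By \cite[Chapter VI]{NF} we may assume that
\[
\hil=H^2(\E)\ominus\Theta H^2(\E),\qquad u(T)h=P_\hil(uh),
\]
where $\Theta:\D\to B(\E)$ is bounded and holomorphic with unitary boundary values. The function $\Omega=\theta\Theta^*$ on $\T$ extends holomorphically to $\D$, with $\|\Omega\|\leq1$ and $\Omega\Theta=\Theta\Omega=\theta I$. Consider the spaces of bounded intertwiners
\[
\mathcal X=\{X:XS(\theta)=TX\},\qquad\mathcal Y=\{Y:YT=S(\theta)Y\}.
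\]
A column $x$ and a row $y$ define $X_x\in\mathcal X$ and $Y_y\in\mathcal Y$ by $X_xf=P_\hil(xf)$ and $Y_yh=P_{H(\theta)}(y\Omega h)$. We have
\begin{equation}\label{e-YX}
Y_yX_x=(y\Omega x)(S(\theta)).
\end{equation}

Fix inner divisors $\psi_n$ of $\theta$ with least common multiple $\theta$, each having finitely many zeros and a singular measure carried by a compact null set. By Fatou's construction there is an outer function $w_n$ in the disc algebra vanishing on that set. Thus $w_n\psi_n$ and $w_n\ol{\psi_n}$ are continuous on $\T$.

Square brackets denote closed linear spans, and ideals are two-sided. A family of operators is \emph{non-degenerate} if its ranges span a dense subspace and its kernels have zero intersection. This property passes to products of families. Define
\[
\I(T)=[XBY:X\in\mathcal X,\ Y\in\mathcal Y,\ B\in\{S(\theta)\}'\text{ compact}].
\]
This is an ideal of $\{T\}'$. Since $S(\theta)^*$ is unitarily equivalent to a Jordan block, $\I(T)^*=\I(T^*)$. The first lemma is essentially known; compare \cite{B,N}.

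\begin{lemma}\label{l-ideal}
\begin{enumerate}
\item[(i)] The ideal $\I(T)$ is non-degenerate.
\item[(ii)] Every closed invariant subspace $M\neq\hil$ of $T$ is annihilated by a non-zero element of $\{T\}'$.
\item[(iii)] An ideal of $\{T\}'$ is non-degenerate if and only if its left and right annihilators in $\{T\}'$ are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The ranges of the $X_x$ span $\hil$. The common kernel of $\mathcal X$ has the form $\psi H^2\ominus\theta H^2$. Then $\psi(T)\mathcal X=0$, so $\psi(T)=0$ and this kernel is zero. Hence $\mathcal X$ is non-degenerate, and by taking adjoints so is $\mathcal Y$.

Let $B_n=(w_n\theta/\psi_n)(S(\theta))$, and let $P_-$ be the projection onto $L^2\ominus H^2$. We have $\|B_nf\|=\|P_-(w_n\ol{\psi_n}f)\|$. Hankel operators with continuous symbols are compact, so $B_n$ is compact. Its kernel is $\psi_nH^2\ominus\theta H^2$ and its range is dense in $(\theta/\psi_n)H^2\ominus\theta H^2$. Thus $\{B_n\}$ is non-degenerate, which gives (i).

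The compression of $T$ to $\hil\ominus M$ has a minimal function $\psi$ dividing $\theta$, and $S(\psi)$ is unitarily equivalent to a restriction of $S(\theta)$. The first paragraph, applied to this compression, gives a non-zero $Y\in\mathcal Y$ vanishing on $M$. Some $XY$ with $X\in\mathcal X$ is non-zero, which proves (ii).

For (iii), a non-degenerate ideal clearly has zero annihilators. The converse follows by applying (ii) to the span of the ranges of the ideal, and likewise for its adjoint.
\end{proof}

Next we need a statement in the spirit of Frostman's theorem and of Rudin's extension of it \cite{Ru}.

\begin{lemma}\label{l-frostman}
Let $s\mapsto f_s\in H^2$ be real analytic near $[0,1]$. For almost every $t\in[0,1]$, the greatest common inner divisor $\gamma_t$ of $f_t$ and $\theta$ divides $f_s$ for all $s\in[0,1]$.
\end{lemma}
\begin{proof}
Extend the family holomorphically to a neighbourhood of a rectangle $R=[0,1]\times[0,\e]$. We may assume that it is not identically zero. After dividing by the greatest common inner divisor of all the $f_s$, we may assume that this divisor is $1$, and we must show that $\gamma_t$ is constant for almost every $t$.

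For $t\in\partial R$ outside a countable set, $f_t$ vanishes at no zero of $\theta$, so $\gamma_t$ divides the singular factor $\theta_{\rm sing}$ of $\theta$. The number $|\gamma_t(z)|(1-|z|^2)^{-1/2}$ is the norm of evaluation at $z$ on the shift-invariant subspace generated by $f_t$ and $\theta$. It is therefore lower semicontinuous in $t$, hence measurable.

Let $\nu_s$ be harmonic measure for $R$. Choose a small disc $D\subset R$ centred at $s_0$ such that $\nu_s\geq\nu_{s_0}/2$ for $s\in D$. The function $\frac12\int\log|\gamma_t|\,d\nu_{s_0}(t)$ is harmonic on $\D$ and lies between $\log|\theta_{\rm sing}|$ and $0$. So it equals $\log|\gamma|$ for a singular inner function $\gamma$. Writing $P$ for the Poisson integral, we have $\log|f_t|\leq\log|\gamma_t|+P(|f_t|)$. Subharmonicity in $s$ now gives
\[
\log|f_s/\gamma|\leq P\Big(\int|f_t|\,d\nu_s(t)\Big),\qquad s\in D.
\]
Thus $f_s/\gamma$ is in the Smirnov class, and $f_s\in\gamma H^2$. By analytic continuation this holds for every $s$. Hence $\gamma$ is constant, and so is almost every $\gamma_t$.
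\end{proof}

\begin{lemma}\label{l-generic}
Let $\N$ be an ideal of $\{T\}'$ and $\J=[\N\I(T)]$. If $s\mapsto\xi(s)\in\hil$ is real analytic near $[0,1]$, then for almost every $t\in[0,1]$ the space $[\J\xi(t)]$ contains $\J\xi(s)$ for all $s\in[0,1]$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{l-frostman} to $Y\xi(s)$, for $Y$ in a countable strongly dense subset of the unit ball of $\mathcal Y$. For almost every $t$, each $Y\xi(s)$ lies in the cyclic subspace of $S(\theta)$ generated by $Y\xi(t)$. Hence $XBY\xi(s)\in[\I(T)\xi(t)]$ for all $X$ and $B$ as in the definition of $\I(T)$. By density, $\I(T)\xi(s)\subset[\I(T)\xi(t)]$. Now multiply by $\N$.
\end{proof}

The following proposition takes the place of the boundary theorem.

\begin{proposition}\label{p-peak}
Let $\N$ be a non-degenerate ideal of $\{T\}'$ and $\J=[\N\I(T)]$. For all $K$ in a residual subset of $\J$, the eigenspace of $K^*K$ for $\|K\|^2$ is spanned by one vector $\xi$, and $[\{T\}'\xi]$ reduces $\{T\}'$.
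\end{proposition}
\begin{proof}
The ideal $\J$ is non-degenerate and consists of compact operators. For $K\neq0$ let $\sigma(K)=\|K\|^2$, and let $Q(K)$ be the projection onto the corresponding eigenspace of $K^*K$. The rank of $Q(K)$ is upper semicontinuous, hence locally constant on a dense open set. It suffices to work in small balls $\mathcal U$ on which it is constant. There $Q$ is a Riesz projection, so $Q$ and $\sigma$ are real analytic. Given $K\in\mathcal U$ and $L\in\J$, a dot denotes the Wirtinger derivative $\partial/\partial z$ at $z=0$ along $K+zL$.

We first show that $Q$ has rank one. Differentiating $K^*KQ=\sigma Q$ and multiplying on the left by $Q$ gives $QK^*LQ=\dot\sigma Q$. Suppose that $\xi_0,\xi_1$ are independent vectors in the range of $Q$. By Lemma \ref{l-generic}, some $\xi$ on the segment joining them satisfies $K\xi_0,K\xi_1\in[\J\xi]$. Take $\xi'\neq0$ in their span and orthogonal to $\xi$. Then $\langle L\xi,K\xi'\rangle=0$ for all $L\in\J$, while $K\xi'\in[\J\xi]$. So $K\xi'=0$, a contradiction.

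As $\mathcal U$ is small, we can choose a non-zero eigenvector $\xi(K)$ depending real analytically on $K$. Put
\[
M=[L\xi(K):L\in\J,\ K\in\mathcal U].
\]
For $v\in M$ and $\e>0$, the set of $K\in\mathcal U$ with $\operatorname{dist}(v,\J\xi(K))<\e$ is open. It is also dense. Indeed, $v$ is at distance less than $\e$ from a finite sum $\sum_i\J\xi(K_i)$. Starting from any $K$, move slightly towards $K_1$, then towards $K_2$, and so on. By Lemma \ref{l-generic}, the $i$th move can be chosen so that the new space $[\J\xi(K)]$ contains both the old one and $\J\xi(K_i)$. Since $M$ is separable, Baire's theorem shows that $[\J\xi(K)]=M$ on a dense $G_\delta$ subset of $\mathcal U$.

The vector $\eta(K)=K\xi(K)$ lies in $M$ for all $K\in\mathcal U$, so $\dot\eta\in M$. Fix $K$ in the $G_\delta$ set. Differentiating $KK^*\eta=\sigma\eta$ and using $K^*\eta=\sigma\xi$, we find
\[
\sigma L\xi=(\sigma-KK^*)\dot\eta+\dot\sigma\eta.
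\]
The operator $D=\sigma-KK^*+\langle\cdot,\eta\rangle\eta$ is self-adjoint and invertible, and $\eta$ is one of its eigenvectors. The last identity shows that $D^{-1}L\xi\in M$ for all $L\in\J$. Thus $D^{-1}M\subset M$, so $M$ reduces $D$ and hence $KK^*$.

By continuity, $P_M$ commutes with $KK^*$ for all $K\in\mathcal U$. By polarization it commutes with $KL^*$ for all $K,L\in\J$. For $A\in\{T\}'$ we deduce that $(P_MA-AP_M)KL^*=0$, and non-degeneracy shows that $M$ reduces $\{T\}'$. Finally $\xi=\sigma^{-1}K^*\eta\in M$, so $[\{T\}'\xi]=M$ on the $G_\delta$ set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-col}]
Taking $B=0$ shows that $\phi$ is isometric. By Lemma \ref{l-ideal}, the ideals $\phi^{-1}(\I(T_2))$ and $\phi(\I(T_1))$ are non-degenerate. Put
\[
\J=[\phi^{-1}(\I(T_2))\,\I(T_1)],\quad\text{so that}\quad\phi(\J)^*=[\phi(\I(T_1))^*\,\I(T_2^*)].
\]
Proposition \ref{p-peak} applies to $\J$ and to $\phi(\J)^*$, and two residual sets intersect. We obtain $K\in\J$ such that the largest eigenvalues of $K^*K$ and $\phi(K)^*\phi(K)$ are simple, with unit eigenvectors $\xi_1$ and $\xi_2$, and such that the projection $P$ onto $[\{T_1\}'\xi_1]$ is central in $\{T_1\}'$. First order perturbation theory gives
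\[
\|K^*K+tA^*A\|=\|K\|^2+t\|A\xi_1\|^2+O(t^2),\qquad t\downarrow0,
\]
and similarly on $\hil_2$. Hence $\|A\xi_1\|=\|\phi(A)\xi_2\|$ for all $A\in\{T_1\}'$. The map $A\xi_1\mapsto\phi(A)\xi_2$ extends to an isometry $P\hil_1\to\phi(P)\hil_2$ intertwining each $A$ with $\phi(A)$.

Note that $\phi$ preserves orthogonal projections, since these are the contractive idempotents. Take a maximal orthogonal family of non-zero central projections $P_i$ admitting such isometries $U_i$. If $P'=I-\sum P_i$ were non-zero, the argument above would apply to $T_1|P'\hil_1$ and $T_2|\phi(P')\hil_2$, contradicting maximality. So $U=\bigoplus U_i$ is an isometry on $\hil_1$ with $UA=\phi(A)U$. Its range is invariant for $\{T_2\}'$, and $\phi(A)U=0$ implies $A=0$. By Lemma \ref{l-ideal}(ii), $U$ is onto.
\end{proof}

The familiar device of transposition shows that columns of length one are not enough. It also answers the question of \cite{C2} in the negative.

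\begin{proposition}\label{p-example}
There are non-similar multiplicity-free operators $T_1,T_2$ of class $C_0$ and an isometric isomorphism $\phi:\{T_1\}'\to\{T_2\}'$ such that $\phi(u(T_1))=u(T_2)$ for all $u\in H^\infty$, and $\|\phi\|_{cb},\|\phi^{-1}\|_{cb}\leq3$.
\end{proposition}
\begin{proof}
For $n\geq1$ define $N_n$ on $\C^3$ by $e_1\mapsto e_2$, $e_2\mapsto e_3/n$, $e_3\mapsto0$. Put
\[
T_1=\bigoplus_n\big((1-2^{-n})I+2^{-n-1}N_n\big),
\]
and let $T_2$ be its transpose. Both are sums of strict contractions, and both are annihilated by the Blaschke product with triple zeros at the points $1-2^{-n}$. The summands have disjoint spectra, so all commuting or intertwining operators are block diagonal. The commutants are therefore commutative, which in the class $C_0$ is equivalent to being multiplicity-free \cite[Chapter 4]{B}.

Transposition on $3\times3$ matrices is isometric and has completely bounded norm $3$, so it provides $\phi$. A similarity $\bigoplus X_n$ would satisfy $X_nN_n=N_n^tX_n$. But $N_n$ has norm $1/n$ on $\ker N_n^2$, while $N_n^t$ has norm $1$ on $\ker(N_n^t)^2$. Hence $\|X_n\|\|X_n^{-1}\|\geq n$ for every $n$, which is impossible.
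\end{proof}

\section{The corona problem and lower bounds for the norm}

In this section $F$ and $\delta$ are as in Theorem \ref{t-corona}. We first solve $\sum_jy_jFx_j=1$ with finitely many terms, and then remove the terms one at a time. Two known results are used. The first is Carleson's corona theorem \cite{Ca} in the form due to Rosenblum, Tolokonnikov and Uchiyama (see \cite[Appendix 3]{Ni}). The second is Treil's stable rank theorem \cite{T}.

\begin{theorem}\label{t-known}
\begin{enumerate}
\item[(i)] If $f$ is a column with $0<\e\leq\|f(z)\|\leq1$ on $\D$, then $gf=1$ for a row $g$ of norm at most $(2/\e)^C$.
\item[(ii)] If $f_1,f_2\in H^\infty$ have norm at most $1$ and $|f_1|+|f_2|\geq\e>0$ on $\D$, then there is $g\in H^\infty$ such that $u=f_1+gf_2$ is invertible in $H^\infty$, with $\|g\|$ and $\|u^{-1}\|$ bounded in terms of $\e$.
\end{enumerate}
\end{theorem}

Let $\omega_z$ be harmonic measure on $\T$ at $z\in\D$, and write $|G|=\omega_0(G)$. The next lemma is a form of the BMO-regularity of the lattice $L^\infty(\ell^1)$, for which see Kislyakov \cite{K}. We give a direct duality argument.

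\begin{lemma}\label{l-partition}
There is an absolute constant $\kappa>0$ with the following property. Given disjoint sets $G_j\subset\T$ of positive measure, there are $g_j\in H^\infty$ such that $\sum_j|g_j|\leq1$ on $\D$, and $|g_j(z)|\geq2/3$ whenever $\omega_z(\T\setminus G_j)\leq\kappa$.
\end{lemma}
\begin{proof}
We equip BMO with Garsia's equivalent seminorm \cite[Chapter VI]{G},
\[
\|u\|_*^2=\sup_z\int\Big|u-\int u\,d\omega_z\Big|^2d\omega_z.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By \cite{CR} there is an absolute $C_0$ with $\|\log\mathcal Mf\|_*\leq C_0$ for all non-zero $f\in L^1$. Call a sequence of real functions $u_j$ \emph{admissible} if $\sum e^{-u_j}\leq1$ and $\|u_j\|_*\leq4C_0$. In that case $u_j\geq0$ and
\begin{equation}\label{e-mean}
\omega_z(G_j)\int u_j\,d\omega_z\leq4C_0+\int_{G_j}u_j\,d\omega_z.
\end{equation}

Let $\mathcal C$ be the set of real $f\in L^2$ for which some admissible sequence has $u_j\leq f$ on $G_j$ for all $j$. This set is convex and stable under addition of non-negative functions. It is also closed. Indeed, \eqref{e-mean} with $z=0$ bounds $\|u_j\|_2$ in terms of $\|f\|_2$ and $|G_j|$, and the defining conditions pass to weak limits by convexity.

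Given $W\geq0$ with $\int W=1$, put
\[
V_j=\Big(\mathcal M\big(1_{G_j}\sqrt{1+W}\big)\Big)^2,\qquad V=\Big(\mathcal M\sqrt{\textstyle\sum_jV_j}\Big)^2.
\]
Since $\mathcal M$ is bounded on $L^2$, we have $\int V\leq C_1$ with $C_1$ absolute. The sequence $\log(V/V_j)$ is admissible, and $V_j\geq1+W$ on $G_j$. So $f=\log^+(V/(1+W))$ belongs to $\mathcal C$, and $\int fW\leq\int V\leq C_1$. Consequently no functional strictly separates the constant $C_1$ from $\mathcal C$, and $C_1\in\mathcal C$.

Take an admissible sequence with $u_j\leq C_1$ on $G_j$. By \eqref{e-mean}, $\int u_j^2\,d\omega_z\leq C$ whenever $\omega_z(G_j)\geq1/2$. Let $g_j$ be outer, with modulus $9/10$ on $G_j$ and $e^{-u_j}/10$ elsewhere. Then $\sum|g_j|\leq1$. For $z$ as above, the Cauchy--Schwarz inequality gives
\[
-\log|g_j(z)|\leq\log(10/9)+C\,\omega_z(\T\setminus G_j)^{1/2},
\]
and the lemma follows.
\end{proof}

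Put $D(a)=\{z:|b_a(z)|\leq1/2\}$. For a superharmonic $u\geq0$ on $\D$, let $m_u(a)$ be the minimum of $u$ on $D(a)$. The minimum principle gives $u\geq m_u(a)\min\{1,-\log_2|b_a|\}$. Therefore
\begin{equation}\label{e-harnack}
m_u(a)\leq C(r)\,m_u(a')\quad\text{if }|b_a(a')|\leq r<1.
\end{equation}
The following argument uses generations of stopping arcs, as in Carleson's construction \cite[Chapter VIII]{G}.

\begin{lemma}\label{l-two}
There are columns $x_1,x_2$ of norm at most $1$ such that $\rho=\frac12(Fx_1\oplus Fx_2)$ satisfies $\max_{D(a)}\|\rho\|\geq(\delta/2)^C$ for every $a\in\D$.
\end{lemma}
\begin{proof}
For a dyadic arc $Q$ with midpoint $\zeta_Q$, put $a_Q=(1-\tau|Q|)\zeta_Q$. If $z\in D(a_Q)$ and $|Q\setminus G|\leq\alpha|Q|$, then $\omega_z(\T\setminus G)\leq C\tau+C\alpha/\tau$. Fix absolute constants $\tau,\alpha\in(0,1/2)$ making this at most $\kappa$.

Let $u\geq0$ be superharmonic, and let $Q_i$ be disjoint dyadic subarcs of a dyadic arc $R$ with $m_u(a_{Q_i})\geq t$. We claim that
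\begin{equation}\label{e-pack}
m_u(a_R)\geq ct\sum_i|Q_i|/|R|.
\end{equation}
We may assume that there are finitely many arcs. Put $B=\prod_ib_{a_{Q_i}}$. The quantity
\[
1-|b_{a_{Q_i}}(z)|^2=\frac{(1-|a_{Q_i}|^2)(1-|z|^2)}{|1-\ol{a_{Q_i}}z|^2}
\]
is at most $C\omega_z(Q_i)$ on $\D$, and at least $c|Q_i|/|R|$ on $D(a_R)$. The first estimate shows that $-\log|B|\leq C$ outside the interiors of the discs $D(a_{Q_i})$. By the minimum principle, $u\geq-ct\log|B|$ there. Since $u\geq t$ on the discs, the second estimate gives \eqref{e-pack}.

We now define stopping arcs, starting with $\T$ as generation $0$. For a stopping arc $R$ choose a unit vector $e_R$ with $\|F(a_R)e_R\|\geq\delta/2$, and put $u_R=-\log\|Fe_R\|$. The children of $R$ are the maximal dyadic $Q\subset R$ with $m_{u_R}(a_Q)\geq t$, where $t=C\log(2/\delta)$. By \eqref{e-pack}, we can fix this $C$ so that their total length is at most $\alpha|R|$.

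Let $G_R$ be $R$ with its grandchildren removed. The sets $G_R$ from odd generations are disjoint, and so are those from even generations. Apply Lemma \ref{l-partition} to each of the two families. With $n$ the least integer such that $2^n\geq2e^t$, put
\[
x_1=\sum_{R\text{ odd}}g_R^ne_R,\qquad x_2=\sum_{R\text{ even}}g_R^ne_R.
\]

Let $Q$ be any dyadic arc, and let $R$ be the smallest stopping arc containing it. There is $z\in D(a_Q)$ with $\|F(z)e_R\|\geq e^{-t}$. Every child of $R$ meeting $Q$ lies in $Q$, so $|Q\setminus G_R|\leq\alpha|Q|$ and $|g_R(z)|\geq2/3$. The moduli at $z$ of the other functions in the same family add up to at most $1/3$. For the corresponding $i$ we obtain
\[
\|F(z)x_i(z)\|\geq(2/3)^ne^{-t}-3^{-n}\geq3^{-n}\geq(\delta/2)^C.
\]
Each $a\in\D$ is within bounded hyperbolic distance of some $a_Q$, so \eqref{e-harnack} applied to $-\log\|\rho\|$ completes the proof.
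\end{proof}

To fill the remaining gaps we use Wolff's estimate for the $\db$ equation (see \cite[Appendix 3]{Ni}). We recall the argument, since we need the bound inside the disc as well.

\begin{lemma}\label{l-wolff}
Let $b$ be a smooth function on $\D$ with values in a Hilbert space. Suppose that $\|b\|^2+\|\partial b\|\leq\partial\db\Phi$, where $\Phi$ is smooth, $0\leq\Phi\leq L$ and $L\geq1$. Then $\db v=b$ has a solution with $\sup_\D\|v\|\leq CL$.
\end{lemma}
\begin{proof}
By dilation and a weak normal families argument, we may assume that $b$ and $\Phi$ are smooth near $\ol\D$. Let $v_0$ be a smooth solution and $d\mu=\frac2\pi\log\frac1{|z|}\,dA$. For $f$ in a scalar or vector $H^2$ space, the Littlewood--Paley identity and Uchiyama's embedding lemma give
\[
\int\|f'\|^2d\mu\leq C\|f\|_2^2,\qquad\int\|f\|^2\,\partial\db\Phi\,d\mu\leq CL\|f\|_2^2.
\]
If $h$ is a polynomial row with $h(0)=0$, Green's formula gives
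\[
\int hv_0\,d\omega_0=\int(h'b+h\,\partial b)\,d\mu.
\]
Factor $h=h_1h_2$ with $h_1$ scalar and $\|h_1\|_2^2=\|h_2\|_2^2=\|h\|_1$. The two estimates bound the right side by $CL\|h\|_1$. By duality, we can subtract a column from $v_0$ to get a solution $v$ with $\|v\|\leq CL$ on $\T$. For each unit vector $e$ the bounded function $\operatorname{Re}\langle v,e\rangle+\Phi$ is subharmonic, which gives the bound on $\D$.
\end{proof}

From this we derive a vector version of Carleson's theorem on interpolation from a sublevel set \cite{Ca}.

\begin{lemma}\label{l-ext}
Let $\rho$ be a column of norm at most $1$, let $0<\e<1$, and put $G=\{z:\|\rho(z)\|<\e\}$. Let $p_0$ be a holomorphic map of $G$ into the closed unit ball of a Hilbert space. Then there is a column $p$ of norm at most $C\e^{-4}$ such that
\[
\|p(z)-p_0(z)\|\leq C\e^{-4}\|\rho(z)\|,\qquad z\in G.
\]
\end{lemma}
\begin{proof}
Let $\chi,\tilde\chi$ be fixed smooth $[0,1]$-valued functions of $s=\|\rho\|^2/\e^2$. We require $\chi=1$ for $s\leq1/4$, $\chi=0$ for $s\geq1/2$, $\tilde\chi=1$ for $s\leq1/2$, and $\tilde\chi=0$ for $s\geq3/4$. Their gradients are bounded by $C\|\rho'\|/\e$ and their Laplacians by $C\|\rho'\|^2/\e^2$.

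Put $b=(\db\chi)\,p_0\rho^*/\|\rho\|^2$, with values in the Hilbert--Schmidt operators. Since $\partial\rho^*=0$, differentiation gives
\begin{align*}
\|b\|^2+\|\partial b\|&\leq\tilde\chi^2\|p_0'\|^2+C\e^{-4}\|\rho'\|^2,\\
\partial\db(\tilde\chi^2\|p_0\|^2)&\geq\tfrac12\tilde\chi^2\|p_0'\|^2-C\e^{-2}\|\rho'\|^2.
\end{align*}
So Lemma \ref{l-wolff} applies with $\Phi=2\tilde\chi^2\|p_0\|^2+C\e^{-4}\|\rho\|^2$, and yields $v$ with $\db v=b$ and $\|v\|\leq C\e^{-4}$. The function $p=\chi p_0-v\rho$ is holomorphic. It has the required properties because $1-\chi\leq2\|\rho\|/\e$.
\end{proof}

\begin{proposition}\label{p-finite}
There are columns $x_j$ and rows $y_j$ with $\sum_{j=1}^Ny_jFx_j=1$, where $N$ and all the norms are at most $(2/\delta)^C$.
\end{proposition}
\begin{proof}
Take $x_1,x_2,\rho$ from Lemma \ref{l-two}, and let $G=\{\|\rho\|<\e\}$. By Beurling's projection theorem \cite[Chapter III]{GM}, a curve joining $a$ to $\partial D(a)$ has harmonic measure at least $c$, relative to its complement in $\D$, at all other points of $D(a)$. If such a curve lies in $G$, then $\|\rho\|\leq\e^c$ on $D(a)$. For a suitable $\e=(\delta/2)^C$ this contradicts Lemma \ref{l-two}. Thus each component $U$ of $G$ lies in some $D(a)$.

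By the Schwarz lemma, $\|F(z)-F(w)\|\leq2|b_w(z)|$. Using a pseudohyperbolic $\delta/8$-net of $D(a)$, we find unit vectors $e_{U,3},\ldots,e_{U,N}$ such that $\max_j\|Fe_{U,j}\|\geq\delta/4$ on $U$. Here $N\leq C\delta^{-2}$ does not depend on $U$.

For $j\geq3$ apply Lemma \ref{l-ext} to the function equal to $e_{U,j}$ on each $U$, and call the resulting column $x_j$. At every point either $\|\rho\|\geq c\delta\e^4$ or $\max_{j\geq3}\|Fx_j\|\geq\delta/8$. Now apply Theorem \ref{t-known}(i) to a multiple of $\bigoplus_jFx_j$.
\end{proof}

The reduction of the number of terms is based on the following lemma.

\begin{lemma}\label{l-rankone}
Let $M$ be an $N\times N$ matrix over $H^\infty$ and $K=\max\{2,N,\|M\|\}$. Let $\rho$ be the column whose entries are $1-\tr M$ and the $2\times2$ minors of $M$. There are a column $p$ and rows $q,w$, of norm at most $K^C$, such that
\[
qMp+w\rho=1.
\]
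\end{lemma}
\begin{proof}
The $(i,j)$ entry of $M^2-(\tr M)M$ is $\sum_k(M_{ik}M_{kj}-M_{kk}M_{ij})$, a signed sum of minors. So $R=M^2-M$ satisfies $\|R\|\leq2K^2\|\rho\|$ pointwise. Let $\e=(10K)^{-4}$. On $G=\{\|\rho\|<\e\}$, the binomial series defines a holomorphic idempotent
\[
P=\tfrac12\big(I+(2M-I)(I+4R)^{-1/2}\big),\qquad\|P-M\|\leq12K^3\e.
\]
Since $|\tr P-1|<1$, it has rank one.

By the maximum principle, each component $U$ of $G$ is simply connected. On $U$ we can therefore write $P=p_0q_0$, with a holomorphic vector $p_0$ and a holomorphic functional $q_0$, neither of which vanishes. Since $1\leq\|p_0\|\|q_0\|=\|P\|\leq2K$, we have
\[
\log\|p_0\|\leq\log(2K)-\log\|q_0\|.
\]
The left side is subharmonic and the right side is superharmonic, so a harmonic function lies between them. It equals $\operatorname{Re}f$ with $f$ holomorphic on $U$. Replacing $p_0,q_0$ by $e^{-f}p_0,e^fq_0$, we obtain $1/(2K)\leq\|p_0\|\leq1$. As $Pp_0=p_0$, it follows that $\|Mp_0\|\geq1/(4K)$ on $G$.

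Apply Lemma \ref{l-ext}, after rescaling $\rho$, whose norm is at most $K^C$. We get a column $p$ of norm at most $K^C$ with $\|p-p_0\|\leq K^C\|\rho\|$ on $G$. Then $\|Mp\|+\|\rho\|\geq K^{-C}$ on $\D$, and Theorem \ref{t-known}(i) provides $q$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-corona}]
Start from Proposition \ref{p-finite}. It suffices to replace an identity $\sum_{j=1}^Ny_jFx_j=1$ with $N\geq2$ by one with $N-1$ terms, with the new norms controlled by $N$ and the old ones. Put
\[
M=(y_iFx_j)_{i,j=1}^2,\qquad r=1-\tr M=\sum_{j\geq3}y_jFx_j,\qquad\Delta=\det M.
\]
Lemma \ref{l-rankone} gives $qMp+w_1r+w_2\Delta=1$. Writing $qM=(\alpha,\beta)$, this reads
\[
\alpha p_1+(\beta p_2+w_1r+w_2\Delta)=1.
\]
By Theorem \ref{t-known}(ii), there is $g$ such that $u=p_1+g(\beta p_2+w_1r+w_2\Delta)$ is invertible, with $g$ and $u^{-1}$ under control. Define
\[
\tilde p=\begin{pmatrix}p_1+gw_2\Delta\\p_2\end{pmatrix},\qquad\ell=u^{-1}(1,\,g\beta),\qquad k=(1-\alpha g)w_2.
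\]
Then $\ell\tilde p=1-u^{-1}gw_1r$ and $qM\tilde p=1-w_1r-k\Delta$. The row $\tilde q=q+k\,\ell\adj M$ therefore satisfies $\tilde qM\tilde p=1-hr$, where $h=w_1(1+k\Delta u^{-1}g)$. In other words,
\[
(\tilde q_1y_1+\tilde q_2y_2)F(\tilde p_1x_1+\tilde p_2x_2)+\sum_{j\geq3}(hy_j)Fx_j=1.\qedhere
\]
\end{proof}

When $F$ has rank one modulo an inner function, the induction can be avoided and the bound is a power of $\delta$.

\begin{corollary}\label{c-power}
Suppose that an inner function $\theta$ divides
\begin{equation}\label{e-minor}
(yFx)(y'Fx')-(yFx')(y'Fx)
\end{equation}
for all columns $x,x'$ and rows $y,y'$. Then $yFx\in1+\theta H^\infty$ for some column $x$ and row $y$ of norm at most $(2/\delta)^C$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{l-rankone} to the matrix $(y_iFx_j)_{i,j=1}^N$ from Proposition \ref{p-finite}. Every entry of $\rho$ is divisible by $\theta$, so we may take $x=\sum p_jx_j$ and $y=\sum q_iy_i$.
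\end{proof}

\section{Similarity and lower bounds for difference quotients}

We return to an operator $T$ of class $C_0$ with minimal function $\theta$, and to the notation of Section 2. Put
\[
\theta^{[\lambda]}=\frac{\theta-\theta(\lambda)}{b_\lambda},\qquad\delta(T)=\inf_{\lambda\in\D}\|\theta^{[\lambda]}(T)\|.
\]
At the zeros of $\theta$, these functions are the big divisors of \cite{C3}.

\begin{lemma}\label{l-norm}
We have $\|\theta^{[\lambda]}(T)\|=\|\Omega(\lambda)\|$ for all $\lambda\in\D$. In particular, $\|\theta^{[\lambda]}(S(\theta))\|=1$.
\end{lemma}
\begin{proof}
For $f\in H^2(\E)$ and $g\in L^2(\E)$ we have $\|P_\hil f\|=\|P_-\Theta^*f\|$ and
\[
\|P_-(\ol{b_\lambda}g)\|^2=\|P_-g\|^2+(1-|\lambda|^2)\|(g-P_-g)(\lambda)\|^2.
\]
Let $h\in\hil$, so that $\Theta^*h\perp H^2(\E)$. Taking $g=\Omega h-\theta(\lambda)\Theta^*h$, we find
\[
\|\theta^{[\lambda]}(T)h\|^2=|\theta(\lambda)|^2\|h\|^2+\|Rh\|^2,\qquad Rh=(1-|\lambda|^2)^{1/2}\Omega(\lambda)h(\lambda).
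\]
The formula for the reproducing kernel of $\hil$ gives
\[
RR^*=\Omega(\lambda)\big(I-\Theta(\lambda)\Theta(\lambda)^*\big)\Omega(\lambda)^*=\Omega(\lambda)\Omega(\lambda)^*-|\theta(\lambda)|^2I,
\]
and the first assertion follows. For $S(\theta)$ we have $\Omega=1$.
\end{proof}

\begin{theorem}\label{t-block}
For $T$ of class $C_0$ with minimal function $\theta$, the following are equivalent.
\begin{enumerate}
\item[(i)] $H^\infty(T)$ is norm closed.
\item[(ii)] $\delta(T)>0$.
\item[(iii)] There are $X\in\mathcal X$ and $Y\in\mathcal Y$ with $YX=I$.
\end{enumerate}
In that case $T$ is similar to $S(\theta)\oplus(T|\ker Y)$.

If $T$ is multiplicity-free and $\delta(T)>0$, then $X$ is invertible and can be chosen with $\|X\|,\|X^{-1}\|\leq(2/\delta(T))^C$. If $T$ is multiplicity-free and $\|\theta^{[\lambda]}(T)\|=1$ for one $\lambda\in\D$, then $T$ is unitarily equivalent to $S(\theta)$.
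\end{theorem}
\begin{proof}
By Sarason's theorem and the open mapping theorem, (i) means that $u(T)\mapsto u(S(\theta))$ is bounded. This follows from (iii), since then $u(S(\theta))=Yu(T)X$. It implies (ii) by Lemma \ref{l-norm}. If (ii) holds, then Theorem \ref{t-corona} applies to $F=\Omega$, and \eqref{e-YX} gives (iii). The similarity comes from the decomposition of $\hil$ into the range of $X$ and the kernel of $Y$.

Suppose that $T$ has a cyclic vector $h$. For $F=\Omega$ and fixed $y,y'$, the expression \eqref{e-minor} extends to a continuous alternating bilinear map $H^2(\E)\times H^2(\E)\to H^1$. The vectors $ph+\Theta g$, with $p$ a polynomial and $g\in H^2(\E)$, are dense in $H^2(\E)$. On pairs of such vectors the map takes values in $\theta H^1$, because $\Omega\Theta=\theta I$. So Corollary \ref{c-power} applies and gives the stated bounds for $X$ and $Y$.

Every invariant subspace of a multiplicity-free $T$ has the form $\ker\psi(T)$ for an inner divisor $\psi$ of $\theta$ \cite[Chapter 3]{B}. Whenever $YX=I$, the restriction of $T$ to the closed range of $X$ has minimal function $\theta$. Hence $X$ is onto and $Y=X^{-1}$.

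Finally, let $\|\Omega(\lambda)\|=1$. For constant orthonormal pairs $x,x'$ and $y,y'$, the function \eqref{e-minor} is bounded by $1$ and divisible by $\theta$. Its modulus at $\lambda$ is thus at most $|\theta(\lambda)|<1$. So the spectral subspace of $|\Omega(\lambda)|$ for $(|\theta(\lambda)|^{1/2},1]$ is one-dimensional, and $\Omega(\lambda)$ attains its norm. Choose constant $x,y$ of norm one with $y\Omega(\lambda)x=1$. By the maximum principle $y\Omega x=1$ on $\D$. Then $X_x$ and $Y_y$ are mutually inverse contractions, hence unitary.
\end{proof}

The last assertion extends \cite[Theorem 1.5]{C3} from Blaschke products to all inner functions. The theorem also removes the threshold from the similarity estimate in \cite[Section 4]{C3}. Indeed, let $\theta$ be a Blaschke product with $N$ zeros, and suppose that $\|(\theta/b_\lambda)(T)\|\geq\beta>0$ at each of them. Then $\|\Omega\|\geq\beta/2$ within pseudohyperbolic distance $\beta/4$ of a zero, while $\|\Omega\|\geq|\theta|\geq(\beta/4)^N$ elsewhere. So $\delta(T)\geq(\beta/4)^N$.

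Before passing to general Jordan operators, we check that bounded isomorphisms respect the functional calculus.

\begin{lemma}\label{l-calculus}
In the setting of Theorem \ref{t-jordan}, $\phi(u(J))=u(T)$ for all $u\in H^\infty$.
\end{lemma}
\begin{proof}
This holds for $u$ in the disc algebra by continuity. Let $\psi_n,w_n$ be as in Section 2. Since $H^\infty+C(\T)$ is an algebra \cite[Chapter IX]{G}, we can write $w_n\ol{\psi_n}u=h+g$ with $h\in H^\infty$ and $g$ continuous. Then $w_n^2u=hw_n\psi_n+a$, where $a=gw_n\psi_n$ is continuous and therefore lies in the disc algebra. It follows that $w_n(T)^2\phi(u(J))$ and $w_n(T)^2u(T)$ both agree with $a(T)$ on $\ker\psi_n(T)$. The operator $w_n(T)$ is injective because $w_n$ is outer, and these kernels span $\hil$ by \cite[Theorem 2.4.6]{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-jordan}]
Write $J=\bigoplus_jS(\theta_j)$ and let $P_j$ be the coordinate projections. Put $E_j=\phi(P_j)$, $\hil_j=E_j\hil$ and $T_j=T|\hil_j$.

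No non-zero element of $\{J\}'$ annihilates all the $P_j$, so the $\hil_j$ span $\hil$ by Lemma \ref{l-ideal}(ii). Given finitely many $h_j\in\hil_j$, the operator $\phi(\sum\pm P_j)$ has norm at most $K$ and interchanges $\sum h_j$ and $\sum\pm h_j$. Averaging over the signs gives
\begin{equation}\label{e-riesz}
K^{-2}\sum\|h_j\|^2\leq\Big\|\sum h_j\Big\|^2\leq K^2\sum\|h_j\|^2.
\end{equation}

By Sarason's theorem and Lemma \ref{l-calculus}, $E_j\{T\}'E_j=H^\infty(T)E_j$. Thus $\{T_j\}'=H^\infty(T_j)$, and $T_j$ has minimal function $\theta_j$. Having a commutative commutant, $T_0$ is multiplicity-free. Moreover,
\[
\|u(S(\theta_0))\|\leq K\|u(T)E_0\|\leq K^2\|u(T_0)\|,
\]
so $\delta(T_0)\geq K^{-2}$. Theorem \ref{t-block} gives an invertible intertwiner $W_0:H(\theta_0)\to\hil_0$ with $\|W_0^{\pm1}\|\leq(2K)^C$. It can be taken unitary if $K=1$.

Let $\pi_j:H(\theta_0)\to H(\theta_j)$ be the orthogonal projection, and let $\iota_j:H(\theta_j)\to H(\theta_0)$ be the isometry of multiplication by $\theta_0/\theta_j$. We view them as elements of $\{J\}'$ acting between the summands of index $0$ and $j$. The kernel of $\pi_j$ in $H(\theta_0)$ is the range of $\theta_j(S(\theta_0))$, and the range of $\iota_j$ is the kernel of $\theta_j(S(\theta_0))$. Since $\theta_j(T_j)=0$, the equations
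\[
W_j\pi_j=\phi(\pi_j)W_0,\qquad\iota_jV_j=W_0^{-1}\phi(\iota_j)|\hil_j
\]
define intertwiners $W_j:H(\theta_j)\to\hil_j$ and $V_j:\hil_j\to H(\theta_j)$, with $\|W_j\|\leq K\|W_0\|$ and $\|V_j\|\leq K\|W_0^{-1}\|$.

From $\iota_j\pi_j=(\theta_0/\theta_j)(J)P_0$ we get $\iota_jV_jW_j\pi_j=\iota_j\pi_j$, so $V_jW_j=I$. Also $W_jV_j=u(T_j)$ for some $u\in H^\infty$. Then $u(S(\theta_j))=V_ju(T_j)W_j=I$, so $\theta_j$ divides $u-1$ and $W_jV_j=I$. By \eqref{e-riesz}, $W=\sum_jW_jP_j$ is invertible with $\|W^{\pm1}\|\leq K^2\|W_0^{\pm1}\|$. In particular, $W$ is unitary if $K=1$.

It remains to show that $W$ implements $\phi$. We have $\phi(B)W=WB$ when $B$ is one of $P_j$, $\pi_j$ or $u(J)$. Let $A\in\{J\}'$. The intertwiner $P_iA\pi_j$ vanishes on the range of $\theta_i(J)$, so it factors through $\pi_i$. By Sarason's theorem it equals $u(J)\pi_i$ for some $u$. Hence
\[
E_i\phi(A)W\pi_j=\phi(P_iA\pi_j)W=WP_iA\pi_j=E_iWA\pi_j.
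\]
The ranges of the $\pi_j$ span the space, and the $E_i=WP_iW^{-1}$ separate points. Therefore $\phi(A)W=WA$.
\end{proof}

The pointwise test follows by splitting off one block at a time.

\begin{proof}[Proof of Theorem \ref{t-test}]
A similarity $W$ changes each $s_j$ by a factor of at most $\|W\|\|W^{-1}\|$. If $T$ has minimal function $\theta$, then $b_\lambda(T)\theta^{[\lambda]}(T)=-\theta(\lambda)I$. Hence
\begin{equation}\label{e-s0}
s_0(b_\lambda(T))\,\|\theta^{[\lambda]}(T)\|=|\theta(\lambda)|,
\end{equation}
first where $\theta(\lambda)\neq0$, and then everywhere by continuity. In particular, $s_0(b_\lambda(S(\theta_i)))=|\theta_i(\lambda)|\leq|\theta_j(\lambda)|$ for $i\leq j$. Thus $s_j(b_\lambda(J))\leq|\theta_j(\lambda)|$, and the condition is necessary.

For sufficiency we use induction on $n$. The condition for $j=0$ and \eqref{e-s0} give $\delta(T)\geq1/\Gamma$. By Theorem \ref{t-block}, $T$ is similar to $S(\theta_0)\oplus T'$, where $T'$ is a restriction of $T$. The minimal function of $T'$ divides $\theta_0$, so uniqueness of Jordan models shows that the model of $T'$ is $\bigoplus_{j\geq1}S(\theta_j)$. If $n=1$, this summand is absent. Otherwise it suffices to prove that
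\[
s_j(b_\lambda(T'))\leq s_{j+1}\big(b_\lambda(S(\theta_0)\oplus T')\big),\qquad0\leq j\leq n-2.
\]

The left side is at most $1$. So let $V$ be a subspace of dimension $j+2$ on which $b_\lambda(S(\theta_0)\oplus T')$ has norm $t<1$. The vectors $f\in H(\theta_0)$ with $b_\lambda f\in H(\theta_0)$ form a subspace of codimension one. Hence $V$ has a subspace of dimension $j+1$ whose elements $f\oplus h$ satisfy
\[
\|f\|^2+\|b_\lambda(T')h\|^2\leq t^2(\|f\|^2+\|h\|^2).
\]
On it, the map $f\oplus h\mapsto h$ is injective and $\|b_\lambda(T')h\|\leq t\|h\|$. So $s_j(b_\lambda(T'))\leq t$.
\end{proof}

Finite multiplicity cannot be dropped from Theorem \ref{t-test}. Let $J$ be the sum of infinitely many copies of $S(z^2)$, and let $T=J\oplus0$ with a one-dimensional second summand. Then $T$ has Jordan model $J$ and satisfies all the inequalities with $\Gamma=1$. It is not similar to $J$, because its kernel differs from its range.

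Two quantitative points remain open. We have not determined the best exponent in Theorem \ref{t-jordan}; it is at least $1$, since $\|W\|\|W^{-1}\|\geq K$. We also do not know whether the bound in Theorem \ref{t-corona} can be taken to be a power of $2/\delta$ for every $F$.

\begin{thebibliography}{99}
\bibitem{A1} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969).
\bibitem{A2} W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta Math. 128 (1972).
\bibitem{BN} N.-E. Benamara and N. Nikolski, \emph{Resolvent tests for similarity to a normal operator}, Proc. London Math. Soc. 78 (1999).
\bibitem{B} H. Bercovici, \emph{Operator theory and arithmetic in $H^\infty$}, Amer. Math. Soc., 1988.
\bibitem{Ca} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. 76 (1962).
\bibitem{C1} R. Clou\^atre, \emph{Similarity results for operators of class $C_0$}, arXiv:1104.0207.
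\bibitem{C2} R. Clou\^atre, \emph{Similarity results for operators of class $C_0$ and the algebra $H^\infty(T)$}, arXiv:1208.3416.
\bibitem{C3} R. Clou\^atre, \emph{Unitary equivalence and similarity to Jordan models for weak contractions of class $C_0$}, arXiv:1306.3527.
\bibitem{CR} R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980).
\bibitem{G} J. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.
\bibitem{GM} J. Garnett and D. Marshall, \emph{Harmonic measure}, Cambridge Univ. Press, 2005.
\bibitem{K} S. Kislyakov, \emph{On BMO-regular lattices of measurable functions}, St. Petersburg Math. J. 14 (2003).
\bibitem{Ku} S. Kupin, \emph{Linear resolvent growth test for similarity of a weak contraction to a normal operator}, Ark. Mat. 39 (2001).
\bibitem{Ni} N. Nikolski, \emph{Treatise on the shift operator}, Springer, 1986.
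\bibitem{Ru} W. Rudin, \emph{A generalization of a theorem of Frostman}, Math. Scand. 21 (1967).
\bibitem{R} D. Rutsky, \emph{Corona problem with data in ideal spaces of sequences}, arXiv:1507.03798.
\bibitem{S} D. Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. 127 (1967).
\bibitem{N} B. Sz.-Nagy, \emph{On a property of operators of class $C_0$}, Acta Sci. Math. (Szeged) 36 (1974).
\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, 2010.
\bibitem{T} S. Treil, \emph{The stable rank of the algebra $H^\infty$ equals $1$}, J. Funct. Anal. 109 (1992).
\bibitem{U} A. Uchiyama, \emph{Corona theorems for countably many functions and estimates for their solutions}, preprint, UCLA, 1980.
\end{thebibliography}

\end{document}
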